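\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\def\<{\langle} \def\>{\rangle}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\red}{\longrightarrow^{*}}
\newcommand{\ps}{\rightsquigarrow}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\lam}{\mathsf{lam}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\Case}{\mathrm{Case}}
\newcommand{\Rd}{\mathbf{R}}
\newcommand{\Nn}{\mathbf{N}}
\newcommand{\cR}{\mathcal{R}}

\title{The Fixed Point Property Holds in the $\lambda\beta$-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
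\noindent Every closed $\lambda$-term $F$ has a closed fixed point, that is, a closed term $M$ with $FM=_\beta M$. Up to conversion, some terms have exactly one and some have infinitely many. A problem of B.~Intrigila and E.~Biasone (2000), Problem 25 of the TLCA List of Open Problems, asks whether any other number occurs. We show that none does: a closed term with two non-convertible closed fixed points has infinitely many.
\end{abstract}

\section*{Introduction}

Up to $\beta$-conversion, $\K\I$ has one closed fixed point and $\I$ has infinitely many. The \emph{fixed point property} says that every closed term behaves in one of these two ways.

Intrigila and Biasone \cite{IB} proved the property for terms having a fixed point in normal form. The general case is Problem 25 of \cite{TLCA}. Intrigila and Statman \cite{IS17} constructed an r.e.\ $\lambda$-theory where the property holds, and other $\lambda$-theories where some term has exactly two fixed points. Manzonetto, Polonsky, Saurin and Simonsen \cite{MPSS} showed that it fails in every sensible theory, and that it holds in $\lambda\beta$ if \emph{open} fixed points are counted too. The original question remained open.

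The gap between the open and the closed case comes from the failure of the $\omega$-rule. It is easy to write fixed points $M_w$ of $F$ with an idle parameter $w$. But $F$ may be built from \emph{Plotkin terms} \cite{Plo}, which can make all the closed instances of $M_w$ convertible. Indeed such terms can identify the members of any r.e.\ family of closed terms \cite{St}. Together with the $\omega$-rule, they are strong enough to express every $\Pi^1_1$ statement, as Intrigila and Statman showed in \cite{IS09}. One might therefore expect that they can also collect the fixed points of a term into exactly two classes. We prove that no term can do this.

\medskip\noindent\textbf{Main Theorem.} \emph{Up to $\beta$-conversion, every closed $\lambda$-term has either exactly one closed fixed point or infinitely many.}

\subsection*{Remarks on the Structure of the Proof}

Assume that $F$ has finitely many fixed points, and at least two. Then the class of a given fixed point can be found by searching. We construct a fixed point $M$ which searches for its own class and then turns out to lie in another one as well. The difficulty is that $FM=M$ must be provable \emph{before} we know that the search terminates. The general scheme is as follows.

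\begin{enumerate}[$\bullet$]
\item In Section \ref{belts} we study fixed points of the form $bc\,(b(fc)\,(b(f^2c)\cdots))$, where $fc=c$ and $bc=F$. We show that, if $M$ is a suitable term of this kind, $F$ must have the symmetry typical of Plotkin terms: $UxM=F^kx=UMx$ for some $U$ and $k$. So by altering some closed subterms of a reduct of $F^k$ we can send $M$ to any other fixed point.
\item In Section \ref{rot} we replace $F$ by a term $G$ with corresponding fixed points, in which those subterms already occur in a single copy of $G$.
\item In Section \ref{mach} we build pairs $f,c$ with $fc=c$, such that each application of $f$ performs one step of a machine. While it runs, the machine converts a term that it carries.
\item In Section \ref{passes} we determine which conversions can be carried out in a bounded number of runs of the machine.
\item In Section \ref{final} we give the machine a conversion which includes the evaluation of the machine itself, and obtain a contradiction.
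\end{enumerate}

Several ideas come from elsewhere. Our rotations are the strong shift equivalences of Williams \cite{Wil}, read in the $\lambda$-calculus. Lemma \ref{cut} is a form of \v{C}ubri\'c's interpolation theorem \cite{Cub}. Machines are made reversible by Bennett's method \cite{Ben}. Definition \ref{approx} is a finite version of the Eilenberg swindle, and the self-reference of Section \ref{final} is modelled on L\"ob's theorem \cite{Lob}.

\section{Fixed Points}\label{prelim}

We follow \cite{Ba84}. We write $\equiv$ for syntactic identity, $\red$ for $\beta$-reduction and $=$ for $\beta$-conversion. Fixed points are closed and are counted up to $=$. We put $P\circ Q\equiv\lambda x.P(Qx)$, and $P^n$ is the $n$-fold composition. The projections of a term $a$, used as a tuple, are written $a_1,a_2,\dots$ We use the Church-Rosser Theorem, the basic properties of developments (\cite{Ba84}, Chapter 11), and the following facts.

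\begin{enumerate}[\bf(a)]
\item \textbf{Range property} (\cite{Ba84} 20.2.5). On closed arguments, a closed term takes either one value or infinitely many.
\item \textbf{Recursion} (\cite{Ba84} 6.5.9 and 8.1.6). For every total computable map $\Phi$ from closed terms to closed terms, there is a closed $X$ with $X=\Phi(X)$.
\item \textbf{Curry's axioms} (\cite{Ba84}, Section 7.3). Every closed term can be effectively converted to an applicative combination of $\mathbf S$ and $\K$. Two such combinations are convertible iff they are equal in combinatory logic extended by a fixed finite set of closed equations.
\item \textbf{Blocking.} For closed $X$, replace every application $PQ$ in $X$ by $ePQ$ and abstract the new variable $e$. The result is a closed normal form $\widehat X$ with $\widehat X\I=X$.
\end{enumerate}

\begin{defi}
For closed $P$ and $Q$, the passage from $P\circ Q$ to $Q\circ P$ is an \emph{elementary rotation}. A \emph{rotation} of $F$ is a closed term obtained from $F$ by finitely many elementary rotations and conversions.
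\end{defi}

Let $G$ be a rotation of an abstraction $F$. Composing the factors, we get closed $P,Q$ and a number $l$ with $P\circ G^k\circ Q=F^{k+l}$ for all $k$, such that $P$ and $Q$ are mutually inverse bijections between the fixed points of $G$ and those of $F$.

\medskip
\emph{From now on we assume, towards a contradiction, that the closed term $F$ has exactly $n$ fixed points $C_1,\dots,C_n$, with $2\le n<\infty$.} Replacing $F$ by $\lambda x.Fx$, we assume that it is an abstraction. For each $t$ we choose a fixed point $D_t\neq C_t$. The corresponding fixed points of a rotation of $F$ are also denoted by $C_t$ and $D_t$.

\section{Belts}\label{belts}

Given closed terms $b,f$ and a closed term $w$, called the \emph{tag}, put
\[
\Psi\equiv\lambda ude.\;e\,\K\,\widehat b\,w\,\I\,d\,\bigl(e\,u\,u\,(e\,\widehat f\,\I\,d)\,e\bigr),
\qquad T(\kappa)\equiv\Psi\Psi\kappa\I .
\]
Then $T(x)=b\,x\,T(fx)$ for a variable $x$.

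\begin{defi}
If $c\ne\I$ is closed, $fc=c$ and $bc=G$, then $M\equiv T(c)$ is a \emph{belt over $G$} with \emph{memory} $(f,c)$.
\end{defi}

A belt over $G$ is a fixed point of $G$. We consider only belts over rotations of $F$. By the range property, the class of such a belt does not depend on the tag. We take tags to be Church numerals, so that $\Psi$ is normal.

The \emph{states} of a belt are the terms of the four forms
\[
\I\Psi\Psi\kappa\I,\qquad \Psi\Psi\kappa\I,\qquad (\lambda de.B[d,d])\kappa\I,\qquad (\lambda e.B[\kappa',\kappa])\I,
\]
where $B[\kappa',\kappa]\equiv e\,\K\,\widehat b\,w\,\I\,\kappa'\,(e\Psi\Psi(e\widehat f\,\I\kappa)e)$ and $\kappa,\kappa'$ are closed terms convertible to $c$. In the first three forms we let $\kappa'$ stand for $\kappa$. States are convertible to $M$, and states with different tags are different terms. Every redex of a state, other than its head redex, lies in $\kappa$ or $\kappa'$. So does every proper subterm that is itself a state.

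If $o$ is an occurrence in $W$, then $W[X/o]$ is the result of replacing it by $X$.

\begin{lem}\label{desc}
Let $T_i$ be states of belts over $G_i$, and let $V[\vec T/\vec y]\red W$. Then $W$ has a set $S$ of disjoint occurrences, each $o\in S$ being a state of the same belt as some $T_{i(o)}$, and there are numbers $k_o$ such that for all large $j$
\[
V[G_i^{\,j}y_i/y_i]_i\;=\;W[G_{i(o)}^{\,j-k_o}y_{i(o)}/o]_{o\in S}.
\]
\end{lem}
\begin{proof}
By induction on the reduction, starting from the substituted occurrences with $k_o=0$. States are closed and are not abstractions, so a step outside $S$ only copies or erases them. A step inside $\kappa$ or $\kappa'$, or a head step of one of the first three forms, takes a state to a state. The head step of the fourth form gives $\I\K\widehat bw\I\kappa'T'$, where $T'$ is a state and $\I\K\widehat bw\I\kappa'=G$. In this case replace $o$ by $T'$ and $k_o$ by $k_o+1$.
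\end{proof}

A state may occur inside the memory of another state. The next notion lets us remove such nestings.

\begin{defi}\label{forgetful}
A belt with memory $(f,c)$ is \emph{forgetful} if, whenever $M_i$ are belts over $G_i$ and $\kappa[\vec M/\vec y]=c$, there is a $j$ such that
$f^{j}\bigl(\kappa[G_i^{\,j}y_i/y_i]_i\bigr)=c$.
\end{defi}

Clearly the same equation then holds for every larger $j$.

\begin{lem}\label{sep}
Let $O$ be a set of occurrences in $W$, possibly nested, where $o\in O$ is a state of a forgetful belt $M_o$ over $G_o$. There are a term $W^*$, with new variables $y_o$ $(o\in O)$, and numbers $j_o$, such that for every set $S\subseteq O$ of disjoint occurrences
\[
W^*[M_o/y_o]_{o\notin S}\;=\;W[G_o^{\,j_o}y_o/o]_{o\in S}.
\]
\end{lem}
\begin{proof}
By induction on the nesting depth. Outermost occurrences can be treated separately, so assume that $W$ itself is the occurrence $o\in O$. The other occurrences lie in $\kappa$ and $\kappa'$, and the induction hypothesis gives $\kappa^*$ and $\kappa'^*$. Taking $S$ empty, we see that $\kappa^*[\vec M/\vec y]=c$. Substitute a sufficiently high power $G_{o'}^{\,j}y_{o'}$ for each $y_{o'}$. This only increases the numbers $j_{o'}$, and by forgetfulness we may now assume $f^j\kappa^*=c$, with $j\geq1$. Put $j_o=j$ and
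\[
W^*\equiv b\kappa'^*\bigl(b(f\kappa^*)(\cdots(b(f^{j-1}\kappa^*)\,y_o)\cdots)\bigr).
\]
If $o\in S$ then $S=\{o\}$, and the substitution gives $G_o^{\,j}y_o$. Otherwise $y_o$ is replaced by $M_o=T(f^j\kappa^*)$. Then $W^*$ converts to $b\kappa'^*\,T(f\kappa^*)$, and hence to $W$ with $\kappa^*,\kappa'^*$ in place of $\kappa,\kappa'$. The induction hypothesis gives the result.
\end{proof}

\begin{prop}\label{U}
Let $M$ be a forgetful belt over $G$. There are a closed $U$ and a number $k$ such that $UxM=G^kx=UMx$ for a variable $x$.
\end{prop}
\proof
Let $M_0,M_1$ be the versions of $M$ with tags $\underline0,\underline1$. Both are convertible to $M$, so they have a common reduct $W$. Lemma \ref{desc}, applied to the two reductions, gives sets $S_0$ and $S_1$, which have no common member. Apply Lemma \ref{sep} to $S_0\cup S_1$ and let $k$ be large. In $W^*$ substitute $G^{k-k_o-j_o}x$ for $y_o$ if $o\in S_0$, and $G^{k-k_o-j_o}y$ if $o\in S_1$. Let $Uxy$ be the result. The two Lemmas give $UxM=G^kx$ and $UMy=G^ky$.
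\qed

\section{Rotations}\label{rot}

In Proposition \ref{U}, the occurrences of $M$ in $G^kx$ may be assembled from pieces of several copies of $G$. We now move them into a single copy. Call $t$ \emph{good} if $C_t$, as a fixed point of some rotation of $F$, is convertible to a forgetful belt over that rotation. This Section is devoted to the following result.

\begin{prop}\label{bridge}
There are a rotation $G$ of $F$, closed terms $E,A$ with $G=EA$, a number $m\geq1$, and for each good $t$ closed terms $\varphi_t,H_t$, such that
\[
\varphi_tC_t=A,\qquad H_t\,a\,a=(Ea)^m,\qquad H_t\,A\,(\varphi_tD_t)\,C_t=D_t .
\]
Here $a$ is a variable, and $C_t,D_t$ are taken as fixed points of $G$.
\end{prop}

\subsection{Systems}

We use the simply typed calculus with one base type $o$ and constants
\[
\app:o\to o\to o,\qquad \lam:(o\to o)\to o,\qquad \var:o\to o .
\]
Let $\Delta,\Delta'$ be lists of types. A \emph{system} $\sG:\Delta\to\Delta'$ is a list of $\eta$-long $\beta$-normal forms of types $\Delta'$, in a list of free variables of types $\Delta$. Systems are composed by substituting and normalizing.

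The \emph{erasure} reads $\app\,s\,t$ as $st$, $\lam(\lambda v.t)$ as $\lambda v.t$, and $\var\,t$ as $t$. It turns $\sG$ into a closed untyped term $|\sG|$ taking tuples to tuples, and $|\sP\circ\sQ|=|\sP|\circ|\sQ|$.

When $\var$ does not occur, the redexes of the erased components are exactly the subterms $\app(\lam\,g)t$. So we may speak of reductions and of states in a system. A complete development amounts to reading the chosen redexes as $g\,t$ and normalizing. Hence it remains a complete development after composition with other systems.

We view a system as a tree. There is a root above the components, and the other nodes are the subterms of type $o$, labelled by their head symbols. The abstractions in front of a subterm belong to its parent, which \emph{binds} those variables. Nodes are of three kinds. The root is \emph{outer}, free variables are \emph{inner}, constants are \emph{proper}, and a bound variable has the kind of its binder. An edge is proper if both its ends are.

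Add two \emph{markers} ${\downarrow},{\uparrow}:o\to o$ and define, by induction on types,
\[
\sharp^{\downarrow}y\equiv\lambda\vec v.\,{\downarrow}\bigl(y\,(\sharp^{\uparrow}v_1)\cdots(\sharp^{\uparrow}v_r)\bigr),
\]
and $\sharp^{\uparrow}y$ dually. Let $\sharp:\Delta\to\Delta$ apply $\sharp^{\downarrow}$ to every component. For $\sG:\Delta\to\Delta$, the system $\sG\circ\sharp\circ\sG\circ\cdots\circ\sharp\circ\sG$, with $k$ copies of $\sG$, is $\sG^k$ with markers on its edges. The markers on a proper edge form its \emph{word}.

\begin{lem}\label{trace}
A proper edge of $\sG^k$ with word $d_1\cdots d_\ell$ is made up of edges $e_0,\dots,e_\ell$ of the copies of $\sG$, where $e_0$ begins and $e_\ell$ ends at a proper node. If $d_i={\downarrow}$, then $e_{i-1}$ ends at an inner node and $e_i$ begins at an outer node of the next copy. If $d_i={\uparrow}$, then $e_{i-1}$ ends at an outer node and $e_i$ begins at an inner node of the previous copy.
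\end{lem}
\begin{proof}
Put a new unary constant on each edge of each copy. Refine $o$ into base types $\alpha^j_\kappa,\beta^j_\kappa$, for each copy $j$ and kind $\kappa$. A node of kind $\kappa$ in copy $j$ gets type $\beta^j_\kappa$, and the bodies of its arguments get type $\alpha^j_\kappa$. Thus edge constants go from $\beta$-types to $\alpha$-types. The markers between copies $j$ and $j+1$ get the types ${\downarrow}:\alpha^{j+1}_{\rm outer}\to\beta^{j}_{\rm inner}$ and ${\uparrow}:\alpha^{j}_{\rm inner}\to\beta^{j+1}_{\rm outer}$. The composition is well typed, hence so is its normal form, and the statement can be read off the types.
\end{proof}

\subsection{Cuts}

A \emph{colouring} of $\sG$ makes the outer nodes \emph{upper} and the inner nodes \emph{lower}. It gives either colour to each occurrence of a constant, and gives a bound variable the colour of its binder. Let $\sG^\chi$ be $\sG$ with $\downarrow$ on each edge from an upper parent to a lower child, and $\uparrow$ on each edge from a lower parent to an upper child.

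\begin{lem}\label{cut}
For every colouring there are systems $\sP,\sQ$ with $\sP\circ\sQ=\sG$ and $\sP\circ\sharp\circ\sQ=\sG^\chi$.
\end{lem}
\begin{proof}
For a node $s$, let $s_1,\dots,s_r$ be the outermost nodes below $s$ of the opposite colour. Let $s_{i1},s_{i2},\dots$ be obtained from $s_i$ in the same way. Define a type $\theta(s)=\theta(s_1)\to\cdots\to\theta(s_r)\to o$ and a term of this type
\[
s^\circ\equiv\lambda y_1\dots y_r.\;s[\,y_i\,s_{i1}^\circ s_{i2}^\circ\cdots/s_i\,]_i .
\]
Apart from the new bound variables, $s^\circ$ contains only symbols of the colour of $s$. No variable leaves its scope, because it has the colour of its binder. By induction, if $s$ is upper then $s^\circ(\sharp^{\downarrow}s_1^\circ)\cdots(\sharp^{\downarrow}s_r^\circ)$ normalizes to $s^\chi$, and dually if $s$ is lower. Apply this to the root. Let $\sP$ be the body of $s^\circ$ and let $\sQ$ be the list $s_1^\circ,\dots,s_r^\circ$.
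\end{proof}

A \emph{cut} replaces $\sG=\sP\circ\sQ$ by $\sG'=\sQ\circ\sP$, whose erasure is a rotation of $|\sG|$. It replaces $\sG^k$ by $\sG'^{\,k+1}=\sQ\circ\sG^k\circ\sP$. With markers, the latter is $\sQ\circ(\sG^\chi)^k\circ\sP$. So all the copies of a proper edge of $\sG^k$ get the same new word. It has one letter for each of $e_0,\dots,e_\ell$ whose ends differ in colour.

\begin{lem}\label{local}
Let $\sG:\Delta\to\Delta$ contain no $\var$.
\begin{enumerate}[\rm(1)]
\item Given redexes of $\sG^k$, there is a sequence of cuts after which all their copies are copies of redexes of the new system.
\item Given closed subterms of $\sG^k$ with only proper nodes, insert $\var$ above each occurrence of a $\lam$-bound variable of $\sG$. Then there is a sequence of cuts after which all copies of the given subterms are copies of closed subterms of the new system.
\end{enumerate}
\end{lem}
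\begin{proof}
We declare some occurrences of constants \emph{mobile}. These take the colour of their parent, and all the other constants take one colour $\gamma$. Consider a proper edge whose word has length $\ell$.
\begin{enumerate}[(i)]
\item If its child end is mobile, then $e_\ell$ has one colour, so the word does not get longer. If moreover $\ell>0$ and the parent end is not mobile, we can choose $\gamma$ so that $e_0$ has one colour too. Then the word gets shorter.
\item Suppose both ends have colour $\gamma$. By Lemma \ref{trace} the colour changes at each of the $\ell$ junctions. So the new length has the parity of $\ell$, and is at most $\ell$. If the word contains both markers, some $e_i$ with $0<i<\ell$ has one colour. Choosing $\gamma$ as in (i) then makes the word shorter.
\end{enumerate}

For (1), let the mobile nodes be the $\lam$ nodes. By (i), we can shorten the word of any given edge from $\app$ to $\lam$ without lengthening the others. Repeat until all these words are empty.

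For (2), let the mobile nodes be the $\var$ nodes and, inductively, the $\app$ and $\lam$ nodes all of whose children are mobile. Consider the edges of the given subterms, other than those leaving a $\var$. Each has a mobile child end or two non-mobile ends, so its word does not get longer. Take a lowest such edge with a nonempty word. Its child end is mobile and its parent end is not, so (i) shortens it. Repeat until all these words are empty.

In both procedures, the new words of the edges considered depend only on their old words and on $\gamma$. So the copies of one edge keep a common word, and the procedures terminate.

In (2), the constants of each given subterm now come from a single copy of the system. So the word of an edge leaving a $\var$ has as many $\uparrow$ as $\downarrow$. Taking no node as mobile, we empty these words by (ii), while the others stay empty. Finally, a closed subterm all of whose words are empty is, by Lemma \ref{trace}, a copy of a closed subterm of the system.
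\end{proof}

\begin{proof}[Proof of Proposition \ref{bridge}]
For each good $t$ choose a forgetful belt $M_t$ that witnesses this, with distinct tags. Let it be over the rotation $G_t$, with maps $P_t,Q_t$ as in Section \ref{prelim}, and let $U_t$ be given by Proposition \ref{U}. Put $B_t\equiv Q_tD_t$, a fixed point of $G_t$, and $U'_txy\equiv P_t(U_t(Q_tx)y)$. Then
\[
U'_t\,x\,M_t=F^kx,\qquad U'_t\,C_t\,B_t=D_t .
\]
Replacing $x$ by some $F^jx$, we may assume that $k\geq1$ is the same for all $t$.

Let $\sG:\Delta\to\Delta$ be a system such that $|\sG|$ is a rotation of $F$. Say that $\sW:\Delta\to\Delta$ is \emph{marked} if for each good $t$ it has a set $S_t$ of disjoint states of $M_t$ such that $|\sW|[B_t/o]_{o\in S_t}$ takes the fixed point $C_t$ of $|\sG|$ to $D_t$. By Lemma \ref{desc}, a reduct of a marked system is marked. If $\sW$ is marked, then so is $\sQ\circ\sW\circ\sP$ after a cut.

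Start with the system $\sG:o\to o$ that represents $Fx$. Take a common reduct of $F^kx$ and all the $U'_txM_t$. By Lemma \ref{desc}, it gives a marked reduct $\sW$ of $\sG^k$, reached by, say, $r$ complete developments.

Suppose $r>0$. By Lemma \ref{local}(1), after some cuts the redexes of the first development are copies of redexes of $\sG$. Let $\sG'$ be the complete development of all the redexes of $\sG$. Then $\sG'^{\,k}$ is a complete development of $\sG^k$ with respect to a set that includes those redexes. By the diamond property, some reduct of $\sW$ is reached from $\sG'^{\,k}$ by $r-1$ complete developments. So, by induction, we may assume that $\sG^k$ itself is marked.

By Lemma \ref{local}(2), we may further assume that $\sG^m$ is marked and that each member of each $S_t$ is a copy of a state in $\sG$. Put $G\equiv|\sG|$, and let $O$ be the set of these states of $\sG$. Let $A$ be the tuple of the $M_t$. Replace each outermost $T\in O$ by the term $T^*$ of Lemma \ref{sep}, and substitute the projection $a_t$ for $y_o$ whenever $o$ is a state of $M_t$. Call the result $Ea$. Then $EA=G$.

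The terms $T$ are closed, so composition only copies them. Hence $(Ea)^m$ is convertible to $|\sG^m|$ with the same replacement made in every copy of every $T$. Let $H_t\,a\,y$ be this last term, except that $y_t$ is used instead of $a_t$ at the members of $S_t$. Let $\varphi_t$ be a closed term that takes a fixed point of $G$ to the corresponding fixed point of $G_t$, and puts it in place of $M_t$ in $A$. The first two equations are clear. By Lemma \ref{sep}, $H_tA(\varphi_tD_t)=|\sG^m|[B_t/o]_{o\in S_t}$, which gives the third.
\end{proof}

\section{Machines}\label{mach}

\begin{defi}
A \emph{machine} has a finite set of control states, a finite alphabet and a finite set of rules. A \emph{configuration} is a triple $(q,\alpha,\beta)$ of a control state and two words. A \emph{pattern} is the same, except that each word may end in a variable. The rules are of three types:
\[
(q,\alpha x,y)\to(q',x,\beta y),\qquad (q,\varepsilon,y)\to(q',y,\varepsilon),\qquad (q,\varepsilon,\varepsilon)\to s,
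\]
where $s$ is a configuration. They are called \emph{moves}, \emph{turns} and \emph{jumps}. No two left hand sides may have a common instance.
\end{defi}

We code control states by projections. We code words over $a_1,\dots,a_r$ by $\varepsilon\equiv\lambda z_0\dots z_r.z_0$ and $a_ix\equiv\lambda z_0\dots z_r.z_ix$. For a pattern $\pi$, $X\pi$ is $X$ applied to the three components of $\pi$.

To \emph{split} a pattern is to replace its first variable $x$ by each of $\varepsilon,a_1x,\dots,a_rx$. A \emph{tree} is obtained from the patterns $(q,x,y)$ by finitely many splittings. Given a term $t_\pi$ for each leaf $\pi$, the corresponding nested case distinction is a term $\Case(t_\pi)$, which takes the value $t_\pi$ at $\pi$. The left hand sides of a machine are among the leaves of a tree, which we fix.

\begin{defi}
A \emph{load} $P$ assigns a term $P_q$ to each control state $q$. We write $P(q,u,v)$ for $P_quv$. The load is \emph{sound} if $P(\pi)=P(\pi')$ for each rule $\pi\to\pi'$, the variables of the rule being free.
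\end{defi}

Let $\Rd$ be a closed term with
\[
\Rd=\lambda uk.\;u\,(k\varepsilon)\,\bigl(\lambda x.\Rd\,x\,(\lambda x'.k(a_1x'))\bigr)\cdots\bigl(\lambda x.\Rd\,x\,(\lambda x'.k(a_rx'))\bigr).
\]
It reads a word to the end and passes a copy to $k$. For a closed load $P$, define
\begin{equation}\label{cf}
c\equiv\Case\bigl(\Rd\,x\,(\lambda x'.\Rd\,y\,(\lambda y'.P_qx'y'))\bigr),\qquad f\equiv\lambda z.\Case(t_\pi).
\end{equation}
The first tree has the leaves $(q,x,y)$. The second is the tree of the machine, with $t_\pi\equiv z\pi'$ if $\pi\to\pi'$ is a rule, and $t_\pi\equiv c\pi$ at the other leaves. Thus
\begin{equation}\label{step}
cs=P(s)\ \text{ for each configuration } s,\qquad fz\pi=z\pi'\ \text{ for each rule }\pi\to\pi' .
\end{equation}

The term $c\pi$ begins by distinguishing cases on the first variable of $\pi$. Hence $c=\Case(c\pi)$ over every tree. Let $(a_s)$ be terms indexed by a finite set $S$ of configurations. Take a tree having the members of $S$ among its leaves. Let $c\{a_s\}_{s\in S}$ be the case distinction with $a_s$ at $s\in S$ and $c\pi$ at the other leaves. Up to conversion, it does not depend on the tree.

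\begin{lem}\label{memory}
If $P$ is sound then $fc=c$. More generally, $f(c\{a_s\}_{s\in S})=c\{a_{s'}\}_{s\in S'}$, where $S'$ is the set of configurations $s$ whose successor $s'$ lies in $S$.
\end{lem}
\begin{proof}
For a rule $\pi\to\pi'$, the variables of $\pi$ and $\pi'$ are the same and occur in the same order. By the equation for $\Rd$, the term $c\pi$ converts to the term that reads these variables in turn and then evaluates $P(\pi)$ on their copies. The same holds for $\pi'$. So $c\pi=c\pi'$, and $fc=\Case(c\pi)=c$. For the same reason, splitting $\pi$ corresponds to splitting $\pi'$. The second statement follows by splitting until the members of $S'$ are leaves.
\end{proof}

\subsection{A Universal Machine}

A sound machine can only change its load by local steps. So we need a local presentation of conversion.

\begin{lem}\label{thue}
There are a finite alphabet, closed terms $[w]$ for its words with $[ww']=[w]\circ[w']$, and a finite set of relations $l\sim r$ with $[l]=[r]$. There are also a closed term $\mathbf O$ and a computable word $w(X)$ for each closed $X$, with $\mathbf O[w(X)]=X$. If $X=X'$, then $w(X)$ can be rewritten into $w(X')$ by the relations, used in either direction.
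\end{lem}
\begin{proof}
Letters denote operations on a triple of stacks, where stacks are nested pairs. Each operation takes its argument apart by projections and returns an explicit triple. The empty word denotes $\lambda z.\<z_1,z_2,z_3\>$. For $i\in\{1,2,3\}$ the letters are:
\begin{enumerate}[$\bullet$]
\item $S_i$ and $K_i$, which push $\mathbf S$ and $\K$ on stack $i$;
\item $A_i$ and $A'_i$, which pop $x$ and then $y$ from stack $i$, and push $xy$ and $yx$ respectively;
\item $M_{i,J}$, for $i\notin J\subseteq\{1,2,3\}$, which pops an element from stack $i$ and pushes it on each stack in $J$.
\end{enumerate}
Write $S_J$ for $\prod_{j\in J}S_j$, and similarly for $K,A,A'$. Letters of the first two groups with different indices commute, and
\begin{gather*}
M_{i,J}S_i\sim S_J,\qquad M_{i,J}K_i\sim K_J,\\
M_{i,J}A_i\sim A'_JM_{i,J}M_{i,J},\qquad M_{i,J}A'_i\sim A_JM_{i,J}M_{i,J},\\
A_1A_1K_1\sim M_{2,1}M_{1,\emptyset}M_{1,2},\\
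A_1A_1A_1S_1\sim A_1A_1M_{2,1}M_{3,1}A_1M_{2,1}M_{2,1}M_{1,23}M_{1,2}M_{1,2}.
\end{gather*}
Each of these is checked by evaluating both sides on a variable.

For combinations of $\mathbf S$ and $\K$, put $w_i(XY)=A_iw_i(X)w_i(Y)$ and $w'_i(XY)=A'_iw'_i(Y)w'_i(X)$, with $S_i,K_i$ at the atoms. By induction, $M_{i,J}w_i(X)$ rewrites to $\prod_{j\in J}w'_j(X)$, and the same holds with $w$ and $w'$ exchanged. So the last two relations simulate the rules for $\K$ and $\mathbf S$ on the words $w_1(X)$. Add $w_1(X)\sim w_1(X')$ for each of Curry's axioms $X=X'$. By fact (c), we may take $w=w_1$, and let $\mathbf Og$ be the top of the first stack of $g\I$.
\end{proof}

A machine without jumps is \emph{symmetric} if its control states have an involution $q\mapsto\bar q$ such that $\bar\pi'\to\bar\pi$ is a rule whenever $\pi\to\pi'$ is. Here $\overline{(q,u,v)}=(\bar q,v,u)$. In a symmetric machine each configuration has at most one predecessor.

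\begin{prop}\label{univ}
Given closed terms $X,X'$ and an algorithm without input that may answer yes or no, we can effectively construct a symmetric machine $\cR$, a configuration $s_0=(q_0,\varepsilon,\varepsilon)$ with a successor $s_1$ and no predecessor, and a sound load $P$, such that:
\begin{enumerate}[\rm(1)]
\item $P(s_0)=X$ and $P(\bar s_0)=X'$;
\item if the answer is no, the run from $s_0$ stops at a configuration other than $\bar s_0$;
\item if the answer is yes and $X=X'$, the run from $s_0$ reaches $\bar s_0$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{First step.} We use a Turing machine that sweeps its tape from end to end and may insert cells. In $(q,u,v)$, the word $u$ is the part of the tape ahead of the head and $v$ is the part behind it. A control state either \emph{reads}, by moves with $|\alpha|=1$ and possibly a turn, or \emph{writes}, by a single move with $\alpha=\varepsilon$.

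A cell holds a work symbol and possibly a letter of Lemma \ref{thue}. The control state holds the direction and a \emph{buffer}, which is a word of bounded length. The load is
\[
\mathbf O\bigl(\mathrm{Left}\circ[\mathit{buffer}]\circ\mathrm{Right}\bigr).
\]
Here Left and Right are computed from the parts of the tape on the two sides of the head, by $\mathrm{Left}(ax)=\mathrm{Left}(x)\circ[a]$ and $\mathrm{Right}(ax)=[a]\circ\mathrm{Right}(x)$. The value at $\varepsilon$, and the value $[a]$ of a cell without a letter, is $\I$. The following actions are sound: passing a cell or turning, with empty buffer; changing work symbols; moving an adjacent letter into or out of the buffer; replacing a buffer $l$ by $r$, or conversely, when $l\sim r$.

The machine starts in a writing state $q_0$ with buffer $w(X)$, never re-entered, and puts the buffer on the tape. Using the work symbols, it runs the algorithm and stops if the answer is no. Otherwise it searches for a rewriting of $w(X)$ into $w(X')$, and carries it out on the letters. It then makes a last sweep, which collects the letters in the buffer. This sweep begins with a turn, so Left can soundly be omitted from its loads. If the buffer is $w(X')$ at the end, the machine turns into a state $q_f$ with constant load $X'$.

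\emph{Second step.} Let each move also push its own name on top of $\beta$. Let each turn lead to a new writing state, which pushes the name of the turn and goes to the old target. Let each reading state other than $q_f$ skip names, by moves $(q,hx,y)\to(q,x,\star hy)$, where $\star$ is a new symbol and $h$ is a name or $\star$. The new symbols count as cells without a letter, so the load remains sound. Now no two right hand sides have a common instance.

\emph{Third step.} Add a barred copy of each control state, with constant load $X'$. Add the rule $\bar\pi'\to\bar\pi$ for each rule $\pi\to\pi'$, and the turn $(q_f,\varepsilon,y)\to(\bar q_f,y,\varepsilon)$. To make this turn applicable, in the first step we let the machine sweep the tape once more, with constant load $X'$, and enter $q_f$ on reading the last cell, which it has marked. By the second step the result is a machine, and it is symmetric. After the new turn, it retraces its run in the barred copy and ends at $\bar s_0$.
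\end{proof}

We say that $\cR$ \emph{succeeds} if its run reaches $\bar s_0$. Define, over a tree for $\cR$ that has $\bar s_0$ as a leaf, a closed term $\Nn=\Case(t_\pi)$ with
\[
t_\pi\equiv\lambda\sigma a.\,\sigma(\Nn\pi'\sigma a)\ \text{ for a rule }\pi\to\pi',\qquad t_{\bar s_0}\equiv\lambda\sigma a.a,
\]
and $t_\pi\equiv\lambda\sigma a.\K\I$ at the other leaves. Put
\[
N\equiv\Nn s_0,\qquad Z\equiv N\I\I .
\]
If $\cR$ succeeds, $N$ converts to the Church numeral for the length of the run, and $Z=\I$. If the run stops elsewhere, $Z=\K\I$.

Both $\Rd$ and $\Nn$ solve an equation $r=\Gamma[r]$ with $\Gamma[r]$ normal. We take them to be the solutions $(\lambda u.\Gamma[uu])(\lambda u.\Gamma[uu])$.

\section{Passes}\label{passes}

Fix a finite list of equations between closed terms, which need not be true. Let $\cR$ be the machine of Proposition \ref{univ}, where $X$ and $X'$ are the tuples of the left and of the right hand sides.

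\begin{defi}
A \emph{pass} from $P$ to $Q$ is a sound load on $\cR$ whose values at $s_0$ and $\bar s_0$ are convertible to $P$ and $Q$. It may contain free variables as parameters. We write $P\ps Q$ if there is a pass, and $P\ps^jQ$ for a chain of $j$ passes.
\end{defi}

All passes below are constructed effectively, without knowing whether $\cR$ succeeds. If it does succeed, $P\ps Q$ implies $P=Q$.

Constant loads give $P\ps P$. By symmetry of $\cR$, a pass can be reversed. Passes can be performed simultaneously in the holes of any context, also under abstractions. By projection, \emph{every equation in the list gives a pass}.

\begin{lem}\label{ind}
Let $a,b$ be variables.
\begin{enumerate}[\rm(1)]
\item If $Pa(\tau b)=P(\sigma a)b$, then $Pa_0(N\tau b_0)\ps P(N\sigma a_0)b_0$.
\item $N\sigma b_0\ps N\widetilde\sigma\,\I\,b_0$, where $\widetilde\sigma\equiv\lambda u.\,u\circ\sigma$.
\item If $h(\tau b)=\sigma(hb)$, then $h(N\tau b_0)\ps^2N\sigma(hb_0)$.
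\end{enumerate}
\end{lem}
\begin{proof}
For (1), take the load $P(\Nn\bar\pi\sigma a_0)(\Nn\pi\tau b_0)$ at $\pi$. It is sound because, for a rule $\pi\to\pi'$, we have $\Nn\pi\tau b_0=\tau(\Nn\pi'\tau b_0)$ and $\Nn\bar\pi'\sigma a_0=\sigma(\Nn\bar\pi\sigma a_0)$.

Under the hypothesis of (3), apply (1) to $Pab\equiv a(hb)$ and $\widetilde\sigma$. This gives $h(N\tau b_0)\ps N\widetilde\sigma\I(hb_0)$. The case $h\equiv\I$ is (2), and (3) follows by reversing (2).
\end{proof}

Later we shall need conversions which seem to require an unbounded number of passes. We carry them out by lining up all their intermediate stages and advancing each stage at the same time.

\begin{defi}\label{approx}
For closed $P,Q$ we write $P\approx Q$ if there is a term $\Pi$, whose only free variable is $k$, such that:
\begin{enumerate}[$\bullet$]
\item $kP\circ\Pi\ps^{15}\Pi\circ kQ$;
\item if $\cR$ succeeds, then $P=Q$ and $\Pi=(kP)^r$ for some $r\geq0$.
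\end{enumerate}
\end{defi}

\begin{lem}\label{trans}
If $P\ps Q$ then $P\approx Q$. If $P\approx Q$ and $X$ is closed, then $XP\approx XQ$. The relation $\approx$ is transitive.
\end{lem}
\begin{proof}
For the first statement take $\Pi\equiv\I$. For the second, substitute $k\circ X$ for $k$. If $\Pi$ and $\Pi'$ witness $P\approx Q$ and $Q\approx Q'$, then
\[
(kP\circ\Pi)\circ(kQ\circ\Pi')\ps^{15}(\Pi\circ kQ)\circ(\Pi'\circ kQ'),
\]
so $\Pi\circ kQ\circ\Pi'$ witnesses $P\approx Q'$.
\end{proof}

Fix $\sigma,\tau,b_0$. For a term $d$, define $\rho_d$ and $\mu_d$ on pairs, by means of projections:
\[
\rho_d\<b,r\>=\<\tau b,\ \lambda a.\,dab\circ r(\sigma a)\>,\qquad
\mu_d\<a,l\>=\<\sigma a,\ \lambda b.\,l(\tau b)\circ dab\>.
\]
Put $\Pi(d,a_0)\equiv\lambda z.\,(N\rho_d\<b_0,\K\I\>)_2\,a_0\,z$. If $N$ converts to the numeral $\underline r$, this is the composition of the terms $d(\sigma^ia_0)(\tau^{r-1-i}b_0)$ for $i=0,\dots,r-1$.

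\begin{lem}\label{prod}
Assume $\sigma(ha)=h(\sigma a)$ and $ea(\tau b)\circ d(ha)b=d'ab\circ e(\sigma a)b$, for variables $a,b$. Then
\[
e\,a_0(N\tau b_0)\circ\Pi(d,ha_0)\ \ps^5\ \Pi(d',a_0)\circ e\,(N\sigma a_0)\,b_0 .
\]
\end{lem}
\begin{proof}
Put $P\<a,l\>\<b,r\>\equiv lb\circ eab\circ r(ha)$. The assumptions say that Lemma \ref{ind}(1) applies to $P$, $\mu_{d'}$ and $\rho_d$. With $u\equiv N\mu_{d'}\<a_0,\K\I\>$ and $v\equiv N\rho_d\<b_0,\K\I\>$, it gives
\[
ea_0v_1\circ\Pi(d,ha_0)\ \ps\ u_2b_0\circ e\,u_1b_0 .
\]
By Lemma \ref{ind}(3), $N\tau b_0\ps^2v_1$ and $u_1\ps^2N\sigma a_0$. The displayed pass, in the special case where $eab$ and $h$ are $\I$ and $d$ is $d'$, gives $\lambda z.u_2b_0z\ps\Pi(d',a_0)$. We perform this last pass together with those for $u_1$.
\end{proof}

\begin{lem}\label{tel}
Let $P,\sigma,\tau,a_0,b_0$ be closed, and put $d'ab\equiv k(Pa(\tau b))$ and $dab\equiv k(P(\sigma a)b)$. Assume $\Pi(d',a_0)\ps^{10}\Pi(d,a_0)$. Assume also that, if $\cR$ succeeds, $P(\sigma^ia_0)(\tau^jb_0)$ depends only on $i+j$. Then $Pa_0(N\tau b_0)\approx P(N\sigma a_0)b_0$.
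\end{lem}
\begin{proof}
The witness is $\Pi(d,a_0)$. Apply Lemma \ref{prod} with $h\equiv\I$ and $eab\equiv k(Pab)$, and then the ten assumed passes.
\end{proof}

\begin{prop}\label{long}
Let $h,\sigma,\tau,a_0,f$ be closed, and let $a$ be a variable.
\begin{enumerate}[\rm(1)]
\item If $\sigma(ha)\ps h(\tau a)$, then $N\sigma(ha_0)\approx h(N\tau a_0)$.
\item For every $p\geq1$, $\lambda x.Nf^px\approx(Nf)^p$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), put $Pab\equiv b(ha)$. Then $Pa(\widetilde\sigma b)\ps P(\tau a)b$, and this pass can be performed inside $\Pi$. Lemma \ref{tel} gives $N\widetilde\sigma\I(ha_0)\approx h(N\tau a_0)$. Now use Lemma \ref{ind}(2).

For (2), it suffices by Lemma \ref{trans} to show $\lambda x.N(f\circ g)x\approx Nf\circ Ng$ when $g$ is a power of $f$. Put
\begin{gather*}
Pab\equiv a_1\circ a_2\circ b,\qquad \sigma a\equiv\<a_1\circ f,\,a_2\circ g\>,\qquad \tau b\equiv f\circ g\circ b,\\
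h'a\equiv\<a_1,\,a_2\circ f\>,\qquad ha\equiv\<a_1,\,f\circ a_2\>,\qquad d''ab\equiv k(a_1\circ a_2\circ g\circ b),
\end{gather*}
with $a_0\equiv\<\I,\I\>$ and $b_0\equiv\I$. Both $h$ and $h'$ commute with $\sigma$, and $h'a_0=ha_0$. In the notation of Lemma \ref{tel}, $d''(h'a)b=d'ab$ and $d''(ha)b=dab$. So Lemma \ref{prod}, with $eab\equiv\I$, gives
\[
\Pi(d',a_0)\ps^5\Pi(d'',h'a_0)=\Pi(d'',ha_0)\ps^5\Pi(d,a_0).
\]
By Lemma \ref{tel}, $\lambda x.N\tau\I x\approx(N\sigma a_0)_1\circ(N\sigma a_0)_2$. By Lemma \ref{ind}(3), chains of passes connect the left hand side to $\lambda x.N(f\circ g)x$, and the right hand side to $N\widetilde f\,\I\circ N\widetilde g\,\I$. By Lemma \ref{ind}(2), one more pass leads to $Nf\circ Ng$.
\end{proof}

\section{The Diagonal Construction}\label{final}

Let $G,E,A,m,\varphi_t,H_t$ be as in Proposition \ref{bridge}. For $t$ not good, choose $\varphi_t$ and $H_t$ arbitrarily. From now on $C_t$ and $D_t$ are fixed points of $G$. Put $p=29$.

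We describe an effective construction which takes any four closed terms $f,c,c_\bullet,V$ to four closed terms $f^*,c^*,c_\bullet^*,V^*$. By fact (b), applied to quadruples, we may assume
\begin{equation}\label{knot}
f=f^*,\qquad c=c^*,\qquad c_\bullet=c^*_\bullet,\qquad V=V^* .
\end{equation}
These equations are used to verify the construction, but not to carry it out.

\subsection{The Machine}

Put $b\equiv E\circ V$, define $T$ from $b$ and $f$ as in Section \ref{belts}, and put $M\equiv T(c)$. Consider the algorithm that searches for a $t$ with $M=C_t$, and answers yes iff this $t$ is good. Let $J$ be a closed term that converts to $\lambda x_1\dots x_n.x_t$ if the search finds $t$. Put
\begin{gather*}
\varphi\equiv J\varphi_1\cdots\varphi_n,\qquad H\equiv JH_1\cdots H_n,\qquad D\equiv JD_1\cdots D_n,\qquad g\equiv f^p,\\
\sigma\<u,x\>\equiv\<u\circ bx\circ b(fx)\circ\cdots\circ b(f^{p-1}x),\ gx\>,\qquad \tau u\equiv u\circ G^p .
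\end{gather*}
Let $\cR$ be the machine of Section \ref{passes} for this algorithm and the following list.
\begin{enumerate}[(E1)]
\item $A=\varphi M$.
\item $f^jc=c$, for $1\le j\le\max(m,p)$.
\item $\lambda a.(Ea)^m=\lambda a.Haa$.
\item $\lambda u.\sigma\<u,c\>=\lambda u.\<\tau u,c\>$.
\item $H(Vc)(\varphi D)M=D$.
\item $\lambda u.uD=\lambda u.J(uD_1)\cdots(uD_n)$.
\end{enumerate}

Let $\mathcal M$ be the machine made of $p$ disjoint copies of $\cR$, indicated by superscripts, with the jumps $\bar s_0^{\,j}\to s_1^{\,j+1}$ for $j<p$. Below we construct a chain of $p$ passes, starting from $A$. Put the $j$-th pass on the $j$-th copy. This is a sound load on $\mathcal M$, because each pass ends where the next one begins. Let $f^*$ and $c^*$ be given by (\ref{cf}). Put $V^*\equiv\lambda z.\,z\,s_0^1$, and let $c^*_\bullet\,y$ be $c^*\{y\}$, where only the value at $\bar s_0^{\,p}$ is replaced.

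\begin{lem}\label{self}
Put $Q\equiv\lambda y.\,V(Ng(c_\bullet y))$. Then $Q\approx\I$.
\end{lem}
\begin{proof}
Let $z$ be a variable. The load with value $\Nn\,\pi\,f\,z\,\pi^j$ at $\pi$ is sound on $\cR$, since by (\ref{step})
\[
\Nn\pi fz\,\pi^j=f(\Nn\pi'fz)\,\pi^j=\Nn\pi'fz\,\pi'^{\,j}.
\]
So $Nfz\,s_0^{\,j}\ps z\,\bar s_0^{\,j}$. Moreover $Nfz=f(\Nn s_1fz)$, so (\ref{step}) gives $Nfz\,\bar s_0^{\,j}=Nfz\,s_0^{\,j+1}$ for $j<p$. By Proposition \ref{long}(2) and Lemma \ref{trans},
\[
Q\ \approx\ \lambda y.\,(Nf)^p(c_\bullet y)\,s_0^1\ \approx\ \lambda y.\,c_\bullet\,y\,\bar s_0^{\,p}\ =\ \I .\qedhere
\]
\end{proof}

\subsection{The Chain of Passes}

Define closed terms $a\equiv N\sigma\<\I,c\>$, $x\equiv Ngc$, $W\equiv N\tau\I$, and
\[
X\equiv\lambda y.\,\varphi\bigl(a_1(H(Vx)(Qy)\,T(x))\bigr),\qquad
X'\equiv\lambda y.\,\varphi\bigl(W(H(Vc)\,y\,M)\bigr).
\]
By (E4) and Proposition \ref{long}(1), with $hu\equiv\<u,c\>$, we have $a\approx\<W,c\>$. By (E2) and the same Proposition, with $h\equiv\K c$, we have $x\approx c$. Together with Lemmas \ref{self} and \ref{trans}, this gives $X\approx X'$. Let $\Pi$ be the witness, with $\I$ substituted for $k$, and put
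\[
Y\equiv\Pi(\varphi D).
\]

The first pass is given by Lemma \ref{ind}(1). Its load at $\pi$ is
\begin{equation}\label{first}
Z_\pi(\widehat AZ_\pi),\qquad\text{where } Z_\pi\equiv\Nn\,\bar\pi\,\I\,\I .
\end{equation}
It leads from $A$ to $Z(\widehat AZ)$. The other $28$ passes take place inside the context $Z[\ ]$, as follows.
\begin{align*}
\widehat AZ&\ps A &&\text{$Z\ps\I$, by Lemma \ref{ind}(1)}\\
&\ps\varphi\,T(c) &&\text{(E1)}\\
&\ps\varphi(a_1\,T(a_2)) &&\text{(i)}\\
&\ps^2\varphi(a_1\,T(x)) &&\text{Lemma \ref{ind}(3)}\\
&\ps^3\varphi\bigl(a_1((bx)^m\,T(x))\bigr) &&\text{(ii)}\\
&\ps\varphi\bigl(a_1(H(Vx)(Vx)\,T(x))\bigr)=X(ZY) &&\text{(E3), (iii)}\\
&\ps XY &&Z\ps\I\\
&\ps^{15}\Pi(X'(\varphi D)) &&X\approx X'\\
&\ps\Pi(\varphi(WD)) &&\text{(E5)}\\
&\ps^2\Pi(\varphi D)\equiv Y &&\text{(iv).}
\end{align*}
The remaining justifications are these.
\begin{enumerate}[(i)]
\item For a variable $v$, the term $v_1\,T(v_2)$ is unchanged, up to conversion, when $v$ is replaced by $\sigma v$. Apply Lemma \ref{ind}(1).
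\item We have $T(x)=(bx\circ b(fx)\circ\cdots\circ b(f^{m-1}x))\,T(f^mx)$. For all $j\le m$ simultaneously, $f^jx\ps^2Ng(f^jc)\ps x$, by Lemma \ref{ind}(3) and (E2).
\item The last pass ends at $ZY$, so $c\,\bar s_0^{\,p}=ZY$ by (\ref{step}). Hence $c=c_\bullet(ZY)$, and $Vx=Q(ZY)$.
\item By (E6), $WD\ps J(WD_1)\cdots(WD_n)$. Since $GD_t=D_t$, we have $\tau uD_t=uD_t$ for a variable $u$. So $WD_t\ps D_t$ for all $t$, by Lemma \ref{ind}(1).
\end{enumerate}

This completes the construction. Nothing so far depends on the truth of (E1)--(E6), or on the termination of the search. By Lemma \ref{memory} and (\ref{step}),
\[
fc=c,\qquad Vc=A,\qquad bc=EA=G .
\]
Also $c\neq\I$, by the form of its head normal form. So $M$ is a belt over $G$. In particular $M=C_t$ for some $t$, and the search does terminate. We fix this $t$.

\subsection{The Contradiction}

\begin{lem}\label{notgood}
The index $t$ is not good.
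\end{lem}
\begin{proof}
Suppose it is. We have $\varphi=\varphi_t$, $H=H_t$ and $D=D_t$. So (E1), (E3) and (E5) hold by Proposition \ref{bridge}. Equations (E2) and (E4) follow from $fc=c$ and $bc=G$, and (E6) is clear. Hence $\cR$ succeeds, $Z=\I$, and the chain of passes gives $A=Y$.

By Definition \ref{approx}, $\Pi$ is convertible to a power of $X$, and $X=X'$. Moreover $X'(\varphi D)=\varphi(WD)=\varphi D$. Therefore $A=Y=\varphi_tD_t$. By Proposition \ref{bridge} again,
\[
D_t=H_t\,A\,(\varphi_tD_t)\,C_t=H_tAA\,C_t=G^mC_t=C_t ,
\]
contrary to the choice of $D_t$.
\end{proof}

\begin{lem}\label{isforgetful}
The belt $M$ is forgetful.
\end{lem}
\begin{proof}
By Lemma \ref{notgood}, the algorithm answers no. So the run of $\cR$ from $s_0$ stops before $\bar s_0$, and $Z=\K\I$. Hence the load is convertible to $\I$ on every copy but the first. Let $S$ be the finite set of configurations of the run, in the first copy. By symmetry, $Z_s=\I$ for $s\in S$, so the load at $s$ is $A$.

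Let $c'$ be the term $c^*$ with the load $\I$ on the later copies, and with variables $r,\nu$ in place of $\Rd,\Nn$. Let $d\equiv c'\{a_s\}_{s\in S}$, with new variables $a_s$. Then
\[
c=d[A/a_s]_s[\Rd/r,\Nn/\nu].
\]
Let $d_j$ be obtained from $d$ by unfolding $r$ and $\nu$ by their defining equations $j$ times.

\medskip\noindent\textbf{Claim.} \emph{Each leaf $c'\pi$ of $d$, so unfolded, has a normal form.}

\smallskip
Evaluate the unfolded $r$. We obtain a term built by abstraction and by applications of variables, from normal forms and from loads at patterns $\pi'$. Each $\pi'$ either contains a variable or is an instance of $\pi$. In particular $\pi'\notin S$. So we need only consider the load (\ref{first}) at such a $\pi'$.

By induction on $j$, the unfolded $Z_{\pi'}$ has a normal form, which is $\I$, or $\K\I$, or an application headed by a variable. It is $\I$ only if the rules lead from $\bar\pi'$ to $\bar s_0$. Rules never discard a variable, so by symmetry this would mean $\pi'\in S$. If it is $\K\I$, the load converts to $\I$. If it is headed by a variable, the load has a normal form, because $\widehat A$ is normal. This proves the Claim.

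\medskip
Thus $d_j$ has a normal form $n_j$, in which the variables $a_s$ are still leaves of the case distinction.

Now let $\kappa[\vec M/\vec y]=c$, as in Definition \ref{forgetful}. Take a common reduct of $\kappa[\vec M/\vec y]$ and $d[A/a_s]_s[\Rd/r,\Nn/\nu]$. Each of $\Rd$ and $\Nn$ is an application with a single redex, whose contraction unfolds it once. Follow their descendants as in the proof of Lemma \ref{desc}, and unfold them all to the same depth $j$. Then the common reduct reduces to $d'[\Rd/r,\Nn/\nu]$, for some $d'=d_j[A/a_s]_s$. By the Church-Rosser Theorem,
\[
\kappa[\vec M/\vec y]\ \red\ n_j[A_s/a_s]_s[\Rd/r,\Nn/\nu],
\]
where the $A_s$ are reducts of $A$.

Outside the $A_s$, the only redexes of this term are $\Rd$ and $\Nn$. Neither is the head redex of a state. So every state in this term lies in some $A_s$. By Lemma \ref{desc}, for large $i$ there are terms $A'_s$ with
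\[
\kappa[G_l^{\,i}y_l/y_l]_l=c\{A'_s\}_{s\in S}.
\]
In $\mathcal M$, the configuration $s_0^1$ has no predecessor, and every other member of $S$ has as its only predecessor the previous one in the run. So Lemma \ref{memory} gives $f^i(c\{A'_s\}_{s\in S})=c$ as soon as $i\geq|S|$.
\end{proof}

\begin{thm}[Main Theorem]
Up to $\beta$-conversion, every closed $\lambda$-term has either exactly one closed fixed point or infinitely many.
\end{thm}
\begin{proof}
Every closed term has a closed fixed point. Suppose that $F$ has exactly $n$, with $2\le n<\infty$. We have constructed a belt $M=C_t$ over a rotation of $F$. By Lemma \ref{isforgetful} it is forgetful, so $t$ is good. This contradicts Lemma \ref{notgood}.
\end{proof}

\end{document}
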